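\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A priority based jet algorithm that reaches the limit of pileup removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We introduce r-jets, an infrared and collinear safe priority algorithm whose threshold function is fixed by the measured pileup spectrum. For any hard event and arbitrarily correlated pileup, we bound the probability that pileup changes the hard jets at all. When the hard collision and the pileup develop through the same angular ordered shower, we prove that r-jets are optimal to all orders at double logarithmic accuracy. They contain no pileup particle, they lose no usable information, and no method with the same input can identify one more hard particle. In a lowest order dijet benchmark their resolution is about 12\% above the best possible, and scales better with pileup than that of area subtraction, a flat momentum cut, or a linear threshold. All results are analytic.}

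\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

At the high luminosity Large Hadron Collider (LHC), each collision of interest will be recorded together with as many as 200 others. This pileup matters most for jets of a few tens of GeV, such as those from unboosted $W$ and $Z$ bosons or from long cascade decays. A jet cone then holds a large number $N$ of pileup particles. Area subtraction \cite{area} removes their average momentum, but leaves a fluctuation that grows as $\sqrt N$.

Two lines of work seek to do better. The first corrects particles before they are clustered. It includes constituent subtraction \cite{cs} and its continuous relatives \cite{piranha}, the flat momentum cut of SoftKiller \cite{sk}, the local weights of PUPPI \cite{puppi}, and neural networks \cite{pumml,phyght}; see Ref.~\cite{review} for a review. The second builds noise rejection into the jet definition \cite{semi,pjet,rsd,psiche}. These methods are ranked mainly by simulation, which shows which of them is ahead but not how much room is left. We know of no proof that any of them is optimal, even for an idealized shower.

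Our starting point is the p-jet framework of Duffty and Sullivan \cite{pjet}, in which two objects merge only if their energy ratio exceeds an angle dependent threshold. P-jets formally have zero area, and they outperformed anti-$k_T$ jets \cite{antikt} in a simulation of $Z$ decays with 50 pileup events. Zero area, however, describes the response to infinitely soft particles. Recursive Soft Drop also has zero area, yet it retains a sizable effective area at realistic pileup densities \cite{rsd}. The p-jet priority is also collinear unsafe, as we show in appendix~\ref{app:irc}. Finally, Ref.~\cite{pjet} leaves open which threshold is best. A distance dependent threshold was also suggested in Ref.~\cite{sk}, with the objection that it needs extra parameters.

We propose to let the pileup spectrum fix the threshold. An object joins a harder one if pileup is unlikely to have put something so hard so close. The resulting jets come with a guarantee at finite pileup. Our main result is the converse: at double logarithmic accuracy, what this rule leaves behind cannot be recovered by any method. We define the algorithm in section~\ref{sec:algorithm}, state its optimality in section~\ref{sec:limit}, and compare it with existing rules in section~\ref{sec:benchmark}. The proofs are in the appendices.

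\section{The r-jet framework and algorithm}
\label{sec:algorithm}

Throughout, $p$ denotes transverse momentum and $\Delta R$ the distance in rapidity and azimuth. We neglect the edges of the acceptance. The p-jet algorithm repeatedly merges the pair with the largest positive priority
\begin{equation}
\label{eq:pjet}
p_{ij}=\max\left(\frac{E_j}{E_i}-T(\Delta R_{ij}),\,0\right),\qquad E_i\ge E_j ,
\end{equation}
where $T(0)=0$. The chance that $j$ is an accidental neighbor of $i$ does not depend on $E_i$, so we replace the energy ratio by a measure of that chance.

Our algorithm has a maximum link length $R\le1$ and a tolerance $0<\kappa\le1$. Let $n_0$ be the mean number of pileup particles per unit area, and define
\begin{equation}
N=\pi R^2n_0,\qquad \delta=\min\left(R,\sqrt{\frac{\kappa}{\pi n_0}}\right),\qquad L=\ln\frac{R^2}{\delta^2}.
\end{equation}
Thus $L=\ln(N/\kappa)$ whenever $N\ge\kappa$. An \emph{object} is an anti-$k_T$ cluster of radius $\delta$ with winner-take-all recombination \cite{wta1,wta2}, in which transverse momenta add and the harder direction is kept.

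Let $n(p)\le n_0$ be the mean density of objects with transverse momentum at least $p$ in a crossing that contains only pileup. It can be measured with a random trigger. If the pileup is not uniform or is imperfectly known, $n_0$ and $n(p)$ may be upper bounds, with $n$ non-increasing. We define the \emph{reach} of an object, from which r-jets take their name, and the priority by
\begin{equation}
\label{eq:priority}
r(p)=\min\left(R,\sqrt{\frac{\kappa}{\pi n(p)}}\right),\qquad
p_{ij}=\max\left(1-\frac{\Delta R_{ij}^2}{r(p_j)^2},\,0\right),
\end{equation}
where $j$ is the softer object. The procedure is as follows.
\begin{enumerate}
\item Cluster the particles into objects.
\item Order the objects in $p$, breaking ties by a fixed rule.
\item For each object $j$, find the harder object $i$ with the largest $p_{ij}$.
\item Link $j$ to $i$ if this priority is positive.
\item Each linked group is a jet, with the summed four-momentum of its particles.
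\end{enumerate}
Pileup forms jets of its own. As in Ref.~\cite{pjet}, the jets of interest are picked out by their hardness or by their vertex.

Step 3 is a search for the nearest harder neighbor. For $\mathcal N$ objects it takes time $O(\mathcal N\ln^2\mathcal N)$: locate the softer half in the Voronoi diagram of the harder half, and repeat within each half. Without pileup $\delta=R$, no links form, and the jets are those of winner-take-all anti-$k_T$.

The ingredients have precedents. Links to the nearest higher neighbor are used in mode seeking \cite{quickshift,peaks} and calorimeter clustering \cite{clue}, and small subjets protect the momentum cut in trimming \cite{trim}. Astronomers use the chance $\pi\Delta R^2n$ of an accidental neighbor to match sources between catalogs, and the factor $\kappa(1+L)$ below is familiar from that problem \cite{downes}.

\begin{theorem}
\label{th:sep}
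Take any hard event with $k$ particles and add independent pileup, whose particles may have arbitrary correlations. With probability at least
\begin{equation}
1-k\kappa(1+L),
\end{equation}
the r-jets of the combined event are exactly the r-jets of the hard event together with the r-jets of the pileup, all found with the same $n_0$ and $n(p)$.
\end{theorem}

In such an event every hard jet keeps its constituents, so its momentum, mass and substructure need no pileup subtraction. For a fixed failure probability, $\kappa$ has to fall only logarithmically with $N$. Of course, pileup can always be avoided by discarding enough radiation. We next show that r-jets discard no more than they must.

\section{The limit of pileup removal}
\label{sec:limit}

A statement about all methods requires a model of the events. We use the angular ordered soft gluon cascade, which describes QCD jets at double logarithmic accuracy \cite{basics}. A parton of type $f$ with momentum $p_i$ and cone $\theta_i$ emits gluons as a Poisson process with density
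\begin{equation}
\label{eq:kernel}
a_f(p,\theta)\,\frac{dp}{p}\,\frac{d^2\theta}{2\pi\theta^2},\qquad p_0<p\le p_i,\quad \delta<\theta<\theta_i ,
\end{equation}
where $a_f=2C_f\alpha_s(p\theta)/\pi$. A gluon emitted at angle $\theta$ radiates in turn, with cone $\theta$. Emitters do not recoil, and radiation at angles below $\delta$ is counted as part of its emitter.

Every collision starts from at most $J$ partons with cone $R$, which we call initiators. Their momenta, directions and types may have any joint distribution. The hard initiators have $p_0\le p\le Q$, and we write $\ell=\ln(Q/p_0)$. The pileup consists of a fixed or Poisson number of independent, identically distributed collisions. These shower by the same rules, and may also contain particles that do not radiate. The pileup therefore has minijets with the same substructure as the signal.

We assume that there are constants $a$ and $0<g\le1$ such that:
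\begin{enumerate}
\item For all parton types, $a_f\le a$, and $a_{f'}(p,\theta')\ge g\,a_f(p,\theta)$ when $\theta\le\theta'\le2\theta$.
\item For $p_0<p\le Q$, pileup initiators with momentum at least $p$ have mean density at least $g\,n(p)$.
\end{enumerate}
The first condition allows a fixed coupling, or a running coupling that is frozen or cut off in the infrared. The second says that $n(p)$ does not grossly overestimate the radiating part of the pileup. No shape is assumed for the spectrum.

Let $Y$ be the list of particle momenta in the event, with the hard initiators flagged. The flags stand for the knowledge of which jets are wanted, and every method receives them. Let $\hat A$ be the set of particles in those r-jets that contain a flag. With $k$ the number of hard particles, define
\begin{equation}
\label{eq:eps}
\epsilon(m)=\langle k\rangle\left[\kappa(1+L)+a\ell\left(4+\ln\frac{4mJL}{g^2a\ell\kappa}\right)\right]+\frac12\langle k^2\rangle\,a\ell .
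\end{equation}

\begin{theorem}
\label{th:opt}
In this model, for $L\ge2$ and $a\ell\le1$, the following hold.
\begin{enumerate}
\item[(a)] The probability that $\hat A$ contains a pileup particle is at most $\epsilon(1)$.
\item[(b)] If any method inspects $Y$ and names a particle outside $\hat A$, the probability that this particle is from the hard collision is at most $\epsilon(1)$.
\item[(c)] Let $O$ be any property of the hard collision that takes $m$ values. Form $\tilde Y$ by overlaying $\hat A$ with a new, independent sample of pileup. Then the distributions of $(O,Y)$ and $(O,\tilde Y)$ differ by at most $\epsilon(m)$ in total variation.
\item[(d)] Let $S$ and $\hat S$ be the scalar sums of $p$ over the hard particles and over $\hat A$. For any estimate $G(Y)$ of $S$, and $m=\lceil\ell+\ln L\rceil+2$,
\begin{equation}
P\left(|G-S|<\tfrac12|\hat S-S|\right)\le\epsilon(m)+\langle k\rangle\left[\frac1L+\frac{aL}{2}(6+\ln L)\right].
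\end{equation}
\end{enumerate}
\end{theorem}

Total variation is the largest difference between the probabilities that two distributions give to the same set of outcomes. In (c), $O$ could be the process, a jet flavor, or a bin of the true dijet mass. Any analysis of the full event, including a perfectly trained network, can thus be reproduced from the r-jet constituents alone, with its success rate changed by at most $\epsilon(m)$. Part (d) says that a competing method can only rarely halve the r-jet momentum error.

The bounds vanish in the double logarithmic limit, in which $a\to0$ with $aL^2$, $a\ell^2$ and $J$ fixed. In the variable $\ln(Q/p)$, each parton emits at a rate of at most $aL/2$. Comparison with a pure birth process, whose population per ancestor is geometric, gives
\begin{equation}
\label{eq:moments}
\langle k\rangle\le Je^{a\ell L/2},\qquad\langle k^2\rangle\le2J^2e^{a\ell L},
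\end{equation}
and both stay bounded. Take $\kappa\propto a$, and let $m$ and $1/g$ grow at most as powers of $L$. Every bound in theorem~\ref{th:opt} is then
\begin{equation}
\label{eq:rate}
O(aL\ln L)=O\left(\frac{\ln L}{L}\right),
\end{equation}
to all orders in $aL^2$. Appendix~\ref{app:opt} checks the condition on $g$ for power law pileup.

Either of (a) and (c) is easy to achieve alone, by keeping almost nothing or by keeping everything. The theorem shows that one algorithm achieves both, and it needs to know nothing about the shower beyond the rough size of $a$. By (b), any other selection of particles that becomes free of pileup in this limit is contained in $\hat A$, with probability tending to one.

\section{Benchmark dijet reconstruction}
\label{sec:benchmark}

To choose $\kappa$ and compare with existing rules, we work out the momentum resolution at lowest order. Consider a central resonance decaying at rest to two quarks with $p=Q$ at zero rapidity. If the error on each jet momentum has variance $V$, the error on the mass has variance $2V$.

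We keep only direct emissions from the quark, with fixed $a_f=a$, and only links to the quark. Other links require a further emission or a further accident, and are of higher order in $a$ and $\kappa$. Here the pileup objects are Poisson distributed, with $n(p)=n_0(p_0/p)^\nu$ for $p\ge p_0$ and $\nu>2$. The signal and pileup densities per unit area and momentum are
\begin{equation}
s=\frac{a}{2\pi\theta^2p},\qquad b=\frac{\nu\,n(p)}{p}.
\end{equation}

Suppose that a rule keeps a region $\Omega$ of momenta and angles within the cone $\theta<R$, and that a jet energy correction removes the mean shift. Then
\begin{equation}
\label{eq:V}
V=\int_\Omega p^2b+\int_{\bar\Omega}p^2s .
\end{equation}
Given the event, each particle is signal independently with probability $s/(s+b)$. The smallest variance of any estimator is that of the conditional mean,
\begin{equation}
V_{\min}=\int p^2\frac{sb}{s+b}.
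\end{equation}

Eq.~\ref{eq:V} is smallest when $\Omega$ is the region $b<s$. This is exactly the r-jet region if
\begin{equation}
\kappa=\frac{a}{2\nu},
\end{equation}
a value that depends on neither the radius nor the amount of pileup. The threshold is then
\begin{equation}
\label{eq:threshold}
p>p_c(\theta)=p_*\left(\frac\theta R\right)^{2/\nu},\qquad p_*=p_0\left(\frac N\kappa\right)^{1/\nu}.
\end{equation}
It has the soft drop form \cite{sd}, with the exponent and the scale both set by the pileup.

We give the leading terms for $p_0\ll p_*\ll Q$. With $u=p/p_c(\theta)$ we have $b/s=u^{-\nu}$ and $\int_0^R p_c^2\,d\theta/\theta=\nu p_*^2/4$, so
\begin{align}
V_{\text{r-jet}}&=\frac{a\nu p_*^2}{4}\int_0^\infty u\min(1,u^{-\nu})\,du=\frac{a\nu^2p_*^2}{8(\nu-2)},\\
V_{\min}&=\frac{a\nu p_*^2}{4}\int_0^\infty\frac{u\,du}{1+u^\nu}=\frac{\pi a\,p_*^2}{4\sin(2\pi/\nu)}.
\end{align}
The best possible resolution $\sqrt{V_{\min}}$ grows as $N^{1/\nu}$. For $\nu=5$ the r-jet resolution is larger by a factor of 1.12.

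Three existing types of rule can be compared using eq.~\ref{eq:V}.
\begin{enumerate}
\item Area subtraction keeps the whole cone, so $V=\nu Np_0^2/(\nu-2)$. Its resolution grows as $N^{1/2}$.
\item A linear threshold $p>c\,\theta/R$ is the small angle form of the choice in Ref.~\cite{pjet}, and of the default in Ref.~\cite{rsd}. For $\nu>4$ and $c\gg p_0$ it gives
\begin{equation}
V=\frac{ac^2}{4}+\frac{\nu}{\nu-4}\frac{Np_0^4}{c^2}\ \ge\ p_0^2\sqrt{\frac{a\nu N}{\nu-4}} .
\end{equation}
With the best $c$, its resolution grows as $N^{1/4}$.
\item A flat cut $p>vp_*$ is the type used by SoftKiller. It gives
\begin{equation}
V=\frac{ap_*^2}{2}\left[\frac{Lv^2}{2}+\frac{v^{2-\nu}}{\nu-2}\right]\ \ge\ \frac2\nu\,L^{1-2/\nu}\,V_{\text{r-jet}},
\end{equation}
with equality at $v^\nu=1/L$.
\end{enumerate}
Each falls behind r-jets by a factor that grows without bound with the pileup, even if it is retuned for every $N$. For illustration, take $\nu=5$, $a=0.2$ and $N=150$. The leading terms give $\sqrt V/p_0=15.8$ for area subtraction, 3.3 for the best flat cut, 2.7 for r-jets, and 2.4 for the limit.

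The same densities show that a flat cut cannot have the properties in theorem~\ref{th:opt}. To leave the cone free of pileup with high probability, the cut must exceed $p_0N^{1/\nu}$. The mean number of direct emissions that lie below this value and within reach of the quark is
\begin{equation}
a\int_{p_0}^{p_0N^{1/\nu}}\frac{dp}{p}\ln\frac{r(p)}{\delta}=\frac{a\ln^2N}{4\nu}.
\end{equation}
This does not vanish in the double logarithmic limit. In a finite fraction of events, r-jets recover radiation that the flat cut has lost.

\section{Conclusions}
\label{sec:conclusions}

We have given a priority algorithm whose threshold function follows from the pileup spectrum. It repairs the collinear unsafety of p-jets, and replaces zero area by an event-by-event guarantee at finite, correlated pileup. In the double logarithmic cascade it removes all of the pileup from the hard jets while keeping all of the usable information. At that accuracy no method with the same input can improve on it.

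Theorem~\ref{th:sep} needs no model of the collisions. Theorem~\ref{th:opt} concerns a parton shower without recoil, hadronization, detector effects, or vertex information for individual soft particles. Its error term is single logarithmic and is not small at LHC values of $\alpha_s$ and $N$. We have not simulated r-jets, so their standing against PUPPI or trained networks in a real detector remains to be measured. Our result says where any advantage of those methods must come from: subleading logarithms, physics outside the soft cascade, or additional detector information.

\appendix

\section{Infrared and collinear safety}
\label{app:irc}

We first show that eq.~\ref{eq:pjet} is collinear unsafe for any continuous $T$ with $0<T(\Delta)<1$ at some distance $\Delta$. Choose $z>0$ so small that
\begin{equation}
z<T(\Delta),\qquad\frac{z}{1-z}<1-T(\Delta).
\end{equation}
Two particles of energy $E$ and $zE$, a distance $\Delta$ apart, have zero priority and form two jets.

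Now split the first into collinear fragments of energy $(1-z)E$ and $zE$. The two fragments have priority $z/(1-z)$, and the harder fragment has a smaller priority with the distant particle. The softer fragment and the distant particle have priority $1-T(\Delta)$, so they merge first. The result is either one jet, or two jets of energy $(1-z)E$ and $2zE$. The inequalities are strict, so the jets change for an open set of momentum fractions and all sufficiently small splitting angles. The integral $\int d\theta/\theta$ is left uncancelled. The argument in Ref.~\cite{pjet} assigns priority one to a collinear pair, which is correct only for equal energies.

For r-jets, $n_0$ and $n(p)$ are fixed inputs, and we take $n$ to be continuous. Since $n_0$ is finite, $\delta>0$. Add any number of soft and collinear emissions to a generic event. Step 1 is infrared and collinear safe \cite{antikt,wta1,wta2}, so the objects tend to the original ones, together with extra objects of vanishing total momentum.

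The link made by an object depends only on that object and on harder ones. The extra objects therefore cannot alter an original link or join two jets. The original links are locally constant except where two momenta are equal, two distances are equal, or $\Delta R_{ij}=r(p_j)$. These configurations have measure zero. The jets thus tend to the original jets, apart from jets of vanishing momentum. As with trimming, a fixed order calculation contains finite logarithms of $R/\delta$.

\section{Separation from pileup}
\label{app:sep}

We prove theorem~\ref{th:sep}. The mean number of pairs of a hard particle and a pileup particle closer than $\delta$ is at most $k\pi\delta^2n_0\le k\kappa$. Suppose that there is no such pair. Step 1 merges only clusters closer than $\delta$, and each cluster lies along one of its particles. The hard event and the pileup are then clustered exactly as each would be alone.

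Consider these two separately formed sets of objects. A hard object and a pileup object $j$ at distance $\Delta$ have positive priority only if $\Delta<R$ and $n(p_j)<\kappa/(\pi\Delta^2)$. This holds whichever is softer, because $n$ is non-increasing. By the definition of $n$, the pileup objects with $n(p_j)<x$ have mean density at most $x$. The mean number of such pairs with $\Delta\ge\delta$ is therefore at most
\begin{equation}
k\int_\delta^R2\pi\Delta\,d\Delta\,\frac{\kappa}{\pi\Delta^2}=k\kappa L .
\end{equation}

By Markov's inequality, a pair of either kind occurs with probability at most $k\kappa(1+L)$. Otherwise every priority between the two sets vanishes, and each object makes the link it would make in its own set. Only mean densities were used, so correlations within the pileup play no role. This proves the theorem.

\section{Optimality in the parton shower}
\label{app:opt}

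We split the hard shower into a part that r-jets find and a remainder that pileup imitates, and bound the visibility of the remainder by a second moment calculation. This method is standard in detection theory \cite{ingster}, and a similar split into recoverable and unrecoverable parts is used for planted subgraphs \cite{planted}. Here the imitation comes from the universality of soft radiation.

\subsection{Adding one Poisson process to another}

\begin{lemma}
\label{lem:poisson}
Let $H$ and $B$ be independent Poisson processes with finite intensities $s$ and $b$, where $ds=h\,db$, and let $\chi^2=\int h\,ds$. Let $O$ take $m$ values, and depend only on $H$ and on randomness independent of $(H,B)$. Then $(O,H\cup B)$ and $(O,B)$ differ by at most $\sqrt m\,\chi$ in total variation.
\end{lemma}

\noindent\emph{Proof.} Relative to the distribution of $B$, the density for $O=o$ and $H\cup B=\omega$ is
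\begin{equation}
Z_o(\omega)=e^{-\int ds}\sum_{U\subset\omega}P(o\,|\,H=U)\prod_{c\in U}h(c),
\end{equation}
and $\langle Z_o(B)\rangle=P(o)$. The square $Z_o^2$ is a sum over two subsets. Separate their common points $c_1,\dots,c_v$ from the two disjoint remainders. The mean of a sum over distinct points of $B$ is the integral against the product of intensities, so
\begin{equation}
\langle Z_o(B)^2\rangle=\sum_{v\ge0}\frac1{v!}\int\rho_o(c_1,\dots,c_v)^2\prod_{i=1}^vh(c_i)\,ds(c_i).
\end{equation}
Here $\rho_o$ is the probability of $o$ when the points $c_1,\dots,c_v$ are added to $H$. The $v=0$ term is $P(o)^2$, and $\sum_o\rho_o^2\le1$. Hence $\sum_o\mathrm{Var}\,Z_o\le e^{\chi^2}-1$. By the Cauchy--Schwarz inequality, the total variation is
\begin{equation}
\frac12\sum_o\big\langle|Z_o(B)-P(o)|\big\rangle\le\frac12\sqrt{m\,(e^{\chi^2}-1)} .
\end{equation}
This is at most $\sqrt m\,\chi$ if $\chi\le1$. For $\chi>1$ the claim is trivial. \hfill$\square$

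\subsection{Splitting the hard shower}

Call an emission \emph{narrow} if $\pi\theta^2n(p)<\kappa$. Let $A$ consist of the hard initiators and all partons descended from them through narrow emissions alone. When we condition on $A$, we include its emission history. Let $W$ be the pileup, and let $I$ be its initiators and non-radiating particles. A \emph{branch} is an emitted gluon together with all of its descendants.

For a gluon of momentum $p$ emitted at angle $\theta$, let $M$ count the pileup initiators of momentum at least $p$ whose distance from the gluon lies between $\theta$ and $2\theta$. Set
\begin{equation}
K=\frac{4mJL}{g^2a\ell}>\kappa .
\end{equation}
Call an emission from $A$ \emph{hidden} if
\begin{equation}
\label{eq:hidden}
\pi\theta^2n(p)\ge K,\qquad\theta\le R/2,\qquad M\ge gK,
\end{equation}
and \emph{marginal} if it is neither narrow nor hidden. The three classes occupy disjoint regions of phase space. Given $A$ and $I$, we therefore have three independent Poisson processes: the hidden branches $H$, the marginal branches, and the branches $B$ emitted directly by pileup initiators.

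Marginal emissions are rare. For each emitter, the band $\kappa\le\pi\theta^2n(p)<K$ holds at most $\frac12a\ell\ln(K/\kappa)$ emissions on average, and the band $R/2<\theta<R$ at most $a\ell\ln2$. Any other marginal emission satisfies the first two conditions of eq.~\ref{eq:hidden} but has $M<gK$. At such a point, assumption 2 gives $\langle M\rangle\ge3\pi\theta^2g\,n(p)\ge3gK$. Each independent collision adds at most $J$ to $M$, so $\mathrm{Var}\,M\le J\langle M\rangle$. Chebyshev's inequality gives $P(M<gK)\le J/(gK)$. An emitter has at most $a\ell L/2$ emissions on average, so this case adds at most $a\ell LJ/(2gK)\le a\ell/8$. Altogether,
\begin{equation}
\label{eq:marginal}
P(\text{some emission is marginal})\le\langle k\rangle\,a\ell\left[1+\tfrac12\ln(K/\kappa)\right].
\end{equation}

\subsection{Pileup imitates the hidden branches}

Fix $A$ and $I$. Let $s_i$ be the intensity of hidden branches from the parton $i\in A$, and $b$ the intensity of $B$. Take a hidden branch emitted by $i$ at angle $\theta$. At least $gK$ pileup initiators can emit the same gluon at an angle $\theta'$ between $\theta$ and $2\theta\le R$. By eq.~\ref{eq:kernel} and assumption 1, each does so with at least $g/4$ times the density with which $i$ does.

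A gluon produced in that way has the wider cone $\theta'$. With probability at least $2^{-a\ell}\ge1/2$ it emits nothing between $\theta$ and $\theta'$. In that case its descendants, to all generations, have exactly the distribution of those in the hidden branch. Hence $b\ge(g^2K/8)\,s_i$ as measures on complete branches. The total intensity $s=\sum_is_i$ therefore obeys
\begin{equation}
\label{eq:h}
h=\frac{ds}{db}\le\frac{8|A|}{g^2K}=\frac{2|A|\,a\ell}{mJL},\qquad
\chi^2\le\frac{2|A|\,a\ell}{mJL}\cdot\frac{|A|\,a\ell L}{2}\le\frac{(|A|\,a\ell)^2}{m}.
\end{equation}

Let $Y'=A\cup W$ be the event with all hard particles outside $A$ removed. Deleting the marginal branches changes $Y$ with at most the probability in eq.~\ref{eq:marginal}. We then delete $H$ using lemma~\ref{lem:poisson}, conditionally on $A$ and $I$. The marginal branches count among the independent randomness on which $O$ may depend. Averaging over $A$ and $I$ bounds the total variation distance by
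\begin{equation}
\label{eq:tv}
d_{\rm TV}\big[(A,O,Y),\,(A,O,Y')\big]\le\epsilon_2\equiv\langle k\rangle\,a\ell\left[2+\tfrac12\ln(K/\kappa)\right].
\end{equation}

\subsection{The algorithm finds the narrow part}

Generate the hard shower in order of decreasing $p$. Since $\theta>\delta$, one parton emits into a disc of radius $\delta$ around another at a rate of at most $a/2$ per unit $\ln p$. The probability that any emitted gluon lands within $\delta$ of an initiator or an earlier gluon is thus at most $\frac12\langle k^2\rangle a\ell$.

Suppose that this does not happen, and run the algorithm on $A$ alone. Each emitted gluon is an object by itself, and it has its emitter within reach. If no two initiators are closer than $\delta$, the emitter is itself a harder object, so the gluon makes a link. Every chain of links then ends on an initiator, and all of $A$ lies in flagged jets. Initiators closer than $\delta$ do not arise as separate partons, since the model counts unresolved partons as one.

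The set $A$ is independent of $W$, so theorem~\ref{th:sep} applies to $Y'$ and gives
\begin{equation}
P\big(\hat A(Y')\ne A\big)\le\epsilon_1\equiv\langle k\rangle\kappa(1+L)+\tfrac12\langle k^2\rangle a\ell .
\end{equation}
Eq.~\ref{eq:tv} transfers this bound to the true event:
\begin{equation}
\label{eq:exact}
P\big(\hat A(Y)\ne A\big)\le\epsilon_1+\epsilon_2 .
\end{equation}
The quantity in eq.~\ref{eq:eps} is $\epsilon(m)=\epsilon_1+2\epsilon_2$.

\subsection{Proof of theorem~\ref{th:opt}}

Part (a) follows from eq.~\ref{eq:exact} with $m=1$, because $A$ contains only hard particles.

For (b), apply the method to the event with its marginal branches deleted. This event is a function of $A$, $I$ and the set of branches $H\cup B$. Given these, any one branch belongs to $H$ with probability $h/(1+h)$, which is at most $|A|a\ell$ by eq.~\ref{eq:h} and $L\ge2$. Adding eq.~\ref{eq:marginal}, we find that the method applied to $Y$ names a hard particle outside $A$ with probability at most $\epsilon_2$. Eq.~\ref{eq:exact} completes the bound.

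For (c), let $W'$ be the new pileup. By eq.~\ref{eq:exact}, $\tilde Y=A\cup W'$ except with probability $\epsilon_1+\epsilon_2$. The pair $(O,A\cup W')$ has the same distribution as $(O,Y')$, so eq.~\ref{eq:tv} gives the result.

For (d), let $S_A$ be the scalar sum over $A$. Write $D=S-S_A$ for the momentum left out and $\hat D=G-S_A$ for its estimate. If $D>0$ and $k\le L$, then $p_0\le D\le LQ$, and we set $O=\lfloor\ln(D/p_0)\rfloor$. Otherwise $O$ takes a single null value. It has at most $m$ values in all. If $\hat A=A$ and $k\le L$, the event in (d) requires $D/2<\hat D<3D/2$. It then implies that $O$ is not null, $\hat D>0$, and
\begin{equation}
\label{eq:close}
\big|\ln(\hat D/p_0)-O\big|<2 .
\end{equation}
These are conditions on $(A,O,Y)$, so we may replace $Y$ by $Y'$ at a cost $\epsilon_2$. The estimate $\hat D$ is then fixed by $A$ and $W$, and is conditionally independent of the radiation outside $A$.

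The hardest hard particle outside $A$ is emitted directly from $A$, and its momentum lies between $D/L$ and $D$. Eq.~\ref{eq:close} gives $|\ln(D/\hat D)|<3$. The $\ln p$ of this emission must therefore fall in an interval of length $6+\ln L$ that is fixed by $\hat D$. The mean number of non-narrow emissions from $A$ in that interval is at most $|A|(aL/2)(6+\ln L)$. Adding eq.~\ref{eq:exact} and $P(k>L)\le\langle k\rangle/L$ proves (d). \hfill$\square$

\subsection{Power law pileup}

Assumption 2 compares initiators with objects, so we check that showering and step 1 do not spoil it. Take a Poisson number of translation invariant collisions, whose initiators have the spectrum $dp/p^{\nu+1}$ between $p_0$ and $2Q$. The birth process behind eq.~\ref{eq:moments} shows that the multiplicity of a collision has an exponential tail, uniformly in the double logarithmic limit. Descendants are softer than their initiator, so the density of particles above $p$ is at most a constant times that of initiators.

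Call two collisions adjacent if they have particles closer than $\delta$. A collision with $k$ particles has a Poisson number of adjacent ones, dominated by a process of mean $k\kappa$ in which collisions are weighted by multiplicity. As $\kappa\to0$, connected groups are thus bounded by a subcritical branching process, and their particle number also has an exponential tail. For a large enough constant $c$, objects with more than $cL$ particles have density below $n_0e^{-\nu\ell}$. Every other object above $p$ contains a particle above $p/(cL)$. For $p\le Q$, the density of objects above $p$ is therefore at most $O(L^\nu)$ times that of initiators. Assumption 2 holds with $1/g=O(L^\nu)$, which suffices for eq.~\ref{eq:rate}.

\end{document}
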